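# Global action-angle variables for the elliptic $BC_n$ van Diejen system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global structure of the real classical elliptic van Diejen system, with any number of particles and nine independent couplings. For generic couplings in an explicit open region, the phase space is real-analytically symplectomorphic to $\mathbb C^n$ in such a way that the Hamiltonian depends only on $|z_1|^2,\dots,|z_n|^2$. Some restriction on the couplings is necessary. The proof factorizes a Lax matrix into two Hermitian matrices along a circle of the spectral parameter. Harnack's inequality then forces every singular point of every spectral curve that occurs to be a real node.

## 1 Introduction

The Liouville–Arnold theorem describes an integrable system near a regular torus. It does not say how the tori degenerate or how they fill the phase space. For many-body systems of type $A$ with rational, hyperbolic or trigonometric interaction, these questions were answered by Ruijsenaars's action-angle maps [18, 19].

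Progress on the relativistic $BC_n$ systems came later. Fehér and Görbe [6] derived a three-coupling limit of van Diejen's trigonometric system by Hamiltonian reduction and found a global model of its phase space. They asked for a Lax matrix of van Diejen's system and for action-angle duals. Fehér and Marshall [7] then showed that the actions of the three-coupling system generate the standard torus action on $\mathbb C^n$. Pusztai [15] treated a two-coupling hyperbolic family. Chalykh [2] found Lax matrices for all couplings, and Chalykh and Ryan [3] integrated the complex five-coupling system by reduction.

These integrations diagonalize a Lax matrix without spectral parameter. They do not reach the nine-coupling elliptic system [4, 12], from which the others descend by limits [5]. Spectral curves describe the generic complex level sets of elliptic systems [13, 14, 1], but a global real theorem requires control of every singular curve that occurs. We know of no such result for the elliptic van Diejen system, and we prove one here.

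Let $\tau=\mathrm iT$ with $T>0$, and $\Lambda=\mathbb Z+\tau\mathbb Z$. Write $[x]=\theta_0(x)$ for the odd Jacobi theta function, normalized to have derivative $1$ at $0$. Put
$$(\omega_0,\dots,\omega_3)=\big(0,\tfrac12,\tfrac{1+\tau}2,\tfrac\tau2\big),\qquad (\epsilon_0,\dots,\epsilon_3)=(0,0,1,1),$$
and $\theta_a(x)=e^{\pi \mathrm i\epsilon_ax}[x+\omega_a]/[\omega_a]$ for $a=1,2,3$. Define $a\oplus s$ by $\omega_{a\oplus s}\equiv\omega_a+\omega_s \bmod\Lambda$. Van Diejen's Hamiltonian is
$$H=\sum_{j=1}^n2W_j(x)\cosh p_j+U(x),\tag{1.1}$$
where
$$W_j^2=w(x_j)w(-x_j)\prod_{k\ne j}\prod_\pm\frac{[x_j\pm x_k+\mu][x_j\pm x_k-\mu]}{[x_j\pm x_k]^2},\qquad w(y)=\prod_{a=0}^3\frac{\theta_a(y+\mu_a)\theta_a(y+\mu_a')}{\theta_a(y)^2},$$
$$U=\frac2{[\mu]^2}\sum_{a=0}^3u_a\prod_{j=1}^n\frac{\theta_a(x_j+\mu)\theta_a(x_j-\mu)}{\theta_a(x_j)^2},\qquad u_a=\prod_{s=0}^3\theta_{a\oplus s}(\mu_s)\theta_{a\oplus s}(\mu_s').$$
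The phase space is
$$M=\{\tfrac12>x_1>\dots>x_n>0\}\times\mathbb R^n,\qquad \Omega=\sum_jdp_j\wedge dx_j .$$

We use the following real forms. First,
$$\mu=\mathrm ig,\quad\mu_a=\mathrm ig_a,\quad \mu_a'=\mathrm ig_a'\quad(a=0,1),\qquad 0<g,g_a,g_a'<T.$$
For $a=2,3$ we write $\mu_a=s_a+d_a$ and $\mu_a'=s_a-d_a$, and assume $|\mathrm{Im}\,\mu_a|,|\mathrm{Im}\,\mu_a'|<T/2$. The parameter $s_2$ is imaginary. Each of $d_2,s_3,d_3$ is either imaginary, or real with $0<|\cdot|<\frac12$. Then $U$ is real and $W_j^2>0$, and we take $W_j>0$.

Consider four closed arcs in $\mathbb R/T\mathbb Z$:
$$\begin{aligned}
\mathcal I_1&=-\tfrac{g_0+g_1}2+\big[-|s_2|-(n-1)g,\ |s_2|+g\big],&\mathcal I_2&=\tfrac{T+g_1-g_0}2+\big[-|d_2|,|d_2|\big],\\
\mathcal I_1'&=\tfrac{g_0'+g_1'}2+\big[-|s_3|,|s_3|\big],&\mathcal I_2'&=\tfrac{T+g_1'-g_0'}2+\big[-|d_3|,|d_3|\big].
\end{aligned}\tag{1.2}$$
The arc attached to $d_2$, $s_3$ or $d_3$ is declared empty when that parameter is real. We call the couplings **admissible** if $\mathcal I_1\cup\mathcal I_2$ is disjoint from $\mathcal I_1'\cup\mathcal I_2'$. This is an open condition. Here are two examples.

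* If $s_3$ and $d_3$ are real, it holds for every $n$ and all values of the other couplings. As $T\to\infty$, this family tends to van Diejen's five-coupling trigonometric system.
* If all couplings are imaginary and $T$ is large compared with them and with $ng$, it reads $g_0+g_1+g_0'+g_1'>2(|s_2|+|s_3|+g)$ and $|g_0-g_1-g_0'+g_1'|>2(|d_2|+|d_3|)$.

We also assume that the couplings are **generic** in the sense of Definition 2.2. This removes a locally finite union of proper affine subspaces.

Our main result, Theorem 4.4, states that *for generic admissible couplings there is a real-analytic symplectomorphism $M\to\mathbb C^n$ that turns $H$, together with a complete set of commuting integrals, into functions of $|z_1|^2,\dots,|z_n|^2$.* In particular there is a single equilibrium, and there are no separatrices and no monodromy. This is the analogue of the global Birkhoff coordinates of the periodic Toda lattice [10]. Section 5 shows that it fails for some non-admissible couplings.

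Several ingredients come from earlier work. The one-body functions are those of Komori and Hikami [12]. Our Lax matrix is modelled on Chalykh's product of two factors [2], and we derive it by interpolation of theta functions, in the spirit of Hasegawa [9]. The use of anticanonical rational surfaces follows Rains [16, 17]. Eigenvector divisors and actions as periods go back to [13, 14]. The link between Hermitian matrices and real curves is familiar from [20], and the role of maximal curves from [11]. We prove the statements that we need from these circles of ideas.

Section 2 introduces the Lax matrix, and Section 3 studies its spectral curves. The key step is Proposition 3.3. Section 4 constructs the torus action and proves the main theorem. Section 5 discusses its scope. Two computations are placed in the appendices.

## 2 Definition of the Lax matrix

### 2.1 The one-body functions

Put $\Phi(y,z)=[y+z]/([y][z])$. Given $c\neq0$ and $\gamma\in\mathbb C^4$, let $\nu=\frac12\sum_r\gamma_r$ and
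$$A(y)=\frac{c\prod_{r=1}^4[y+\gamma_r]}{[2y]},\qquad b(y,\eta)=\sum_{a=0}^3(\mathrm{Res}_{\omega_a}A)\,e^{2\pi \mathrm i\epsilon_a(\nu-\eta)}\,\Phi(y-\omega_a,2\eta).\tag{2.1}$$
The letter $J$ denotes a subset of $\{1,2,3,4\}$ of even size. Put $\nu_J=\nu-\sum_{r\in J}\gamma_r$, and let $A_J$ be $A$ with $\gamma_r$ replaced by $-\gamma_r$ for $r\in J$. Complementary subsets give opposite values of $\nu_J$.

**Lemma 2.1.** *The function $b$ is $1$-periodic in both variables, and*
$$b(y+\tau,\eta)=e^{-4\pi \mathrm i\eta}b,\quad b(y,\eta+\tau)=e^{-4\pi \mathrm iy}b,\quad b(-y,-\eta)=-b(y,\eta),\quad b(y,\nu_J)=A_J(y).$$
*The function $\Delta(\eta):=A(y)A(-y)-b(y,\eta)b(-y,\eta)$ is independent of $y$, and*
$$\Delta(\eta)=e(\eta)e(-\eta),\qquad e(\eta):=b(-\gamma_1,\eta)=\frac{c\prod_{J\not\ni1}[\eta-\nu_J]}{[2\eta]}.\tag{2.2}$$

*Proof.* By continuity we may take $\gamma$ in general position. The multipliers follow from (2.1). For $2\eta\notin\Lambda$, a function of $y$ with these multipliers and simple poles is determined by its residues. This gives the other two identities, since $A_J/A$ equals $\exp(2\pi \mathrm i\epsilon_a\sum_J\gamma_r)$ at $\omega_a$.

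The product $b(y,\eta)b(-y,\eta)$ is even and elliptic in $y$, and its polar parts do not depend on $\eta$. Hence $\Delta$ is independent of $y$. Setting $y=\gamma_1$ gives $\Delta(\eta)=e(\eta)e(-\eta)$. Finally, $[2\eta]e(\eta)$ is a theta function of order four that vanishes at the four points $\nu_J$ with $1\notin J$. Its normalization is fixed by $e(-\nu)=-A(\gamma_1)$. ∎

### 2.2 The two factors

We split $w=A^\circ\tilde A$, where
$$A^\circ(y)=\frac{2[y+\mu_0]\theta_1(y+\mu_1)\theta_2(y+\mu_2)\theta_2(y+\mu_2')}{[2y]},\qquad \tilde A(y)=\frac{2[y+\mu_0']\theta_1(y+\mu_1')\theta_3(y+\mu_3)\theta_3(y+\mu_3')}{[2y]}.$$
Both have the form (2.1), with
$$\gamma^\circ=(\mu_0,\ \mu_1+\tfrac12,\ \mu_2+\omega_2,\ \mu_2'-\omega_2),\qquad\tilde\gamma=(\mu_0',\ \mu_1'-\tfrac12,\ \mu_3+\omega_3,\ \mu_3'-\omega_3).$$
Their associated objects are marked by a circle or a tilde. From now on, unmarked symbols $A,b,\nu,e,\Delta$ refer to the data $c=c^\circ$ and $\gamma_r=\gamma^\circ_r-\mu/2$. Thus $\nu=\nu^\circ-\mu$. We put $\eta_*=\nu+n\mu$.

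**Definition 2.2.** Let $c_1,c_2,c_3$ be the $\nu_J$ with $1\notin J$ and $|J|=2$. Let $c_4,\dots,c_7$ be the $\tilde\nu_J$ with $1\notin J$. Let $c_8=\nu$ and $c_9=\eta_*$. The couplings are *generic* if $\sum k_ic_i\notin\Lambda$ for all integer vectors with $0<\max|k_i|\le4n^2$.

The $c_i$ are affine coordinates on the space of couplings, so this condition holds off a locally finite union of proper affine subspaces. It implies that the points $\pm c_i$ are distinct modulo $\Lambda$ and are not half-periods. We assume generic admissible couplings until the end of Section 4.

Indices $\alpha,\beta$ run over $\pm1,\dots,\pm n$, with $x_{-j}=-x_j$, $p_{-j}=-p_j$ and $W_{-j}=W_j$. Put
$$y_\alpha=x_\alpha+\frac\mu2,\qquad r_\alpha=A^\circ(x_\alpha)\prod_{\beta\ne\pm\alpha}\frac{[x_\alpha-x_\beta+\mu]}{[x_\alpha-x_\beta]}.$$
Then $\bar r_\alpha=r_{-\alpha}\neq0$ and $W_\alpha^2=|r_\alpha|^2\tilde A(x_\alpha)\tilde A(-x_\alpha)$. The Lax matrix is $L(\eta)=\mathcal Q(\eta)\mathcal P(\eta)$, where
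$$\begin{aligned}
\mathcal P_{\alpha\beta}&=[\mu]\,\Phi(x_\alpha-x_\beta+\mu,\eta-\eta_*)+\delta_{\alpha,-\beta}\,b(y_\alpha,\eta)/r_\alpha,\\
\mathcal Q_{\alpha\beta}&=\delta_{\alpha\beta}W_\alpha e^{p_\alpha}+\delta_{\alpha,-\beta}\,\tilde b(x_\alpha,\eta)\,r_{-\alpha}.
\end{aligned}\tag{2.3}$$
It contains the Hamiltonian: Appendix A shows that
$$\mathrm{Res}_{\eta=\eta_*}\operatorname{tr}L=[\mu]\,(H+\mathrm{const}).\tag{2.4}$$

Both factors are $1$-periodic in $\eta$. With $G=\mathrm{diag}(e^{-2\pi \mathrm ix_\alpha})$, they satisfy
$$\mathcal P(\eta+\tau)=e^{-2\pi \mathrm i\mu}G\mathcal PG^{-1},\qquad\mathcal Q(\eta+\tau)=G\mathcal QG^{-1}.\tag{2.5}$$
Let $S_{\alpha\beta}=\delta_{\alpha,-\beta}$. Since $S\mathcal P^tS=\mathcal P$ and $S\mathcal Q(p)^tS=\mathcal Q(-p)$, the polynomial
$$\chi(\eta,\kappa)=\det(\kappa-L(\eta))$$
is invariant under $p\mapsto-p$.

With $r=\mathrm{diag}(r_\alpha)$, put $\hat P=r\mathcal PS$ and $\hat Q=S\mathcal Qr^{-1}$. Then $SLS=\hat Q\hat P$.

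**Lemma 2.3.** *We have $\hat P(\eta)\hat P(-\eta)=\Delta(\eta)$ and $\hat Q(\eta)\hat Q(-\eta)=\tilde\Delta(\eta)$. Moreover,*
$$\operatorname{corank}\hat P(\nu_J)\ge n+1-|J|/2,\qquad\operatorname{corank}\hat Q(\tilde\nu_J)\ge n.$$

*Proof.* The matrix $\hat Q$ is a sum of $2\times2$ blocks of determinant $-\tilde\Delta$, and its properties follow directly from Lemma 2.1.

Let $\Theta_z$ be the $2n$-dimensional space of entire functions $f$ such that $f(y)/[y]^{2n}$ has multipliers $1$ and $e^{-2\pi \mathrm iz}$. Define
$$(K(\eta)f)(y)=b(y,\eta)f(y)-A(y)f(-y).$$
For $f\in\Theta_{\nu-\eta}$ we have $f(-\omega_a)=e^{2\pi \mathrm i\epsilon_a(\nu-\eta)}f(\omega_a)$, so the poles cancel. Thus $K(\eta)$ maps $\Theta_{\nu-\eta}$ to $\Theta_{\nu+\eta}$. Lemma 2.1 gives $K(-\eta)K(\eta)=\Delta(\eta)$.

Put $N(y)=\prod_\beta[y-y_\beta]$. For $\eta\not\equiv\eta_*$, the numbers $f_\beta=f(y_\beta)/N'(y_\beta)$ are coordinates on $\Theta_{\nu-\eta}$, and comparison of residues gives
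$$f(y)=N(y)\sum_\beta f_\beta\,\Phi(y-y_\beta,\eta_*-\eta).$$
Evaluate this at $y=-y_\alpha$ and use $A(y_\alpha)N(-y_\alpha)/N'(y_\alpha)=[\mu]r_\alpha$. It follows that $\hat P(\eta)$ is the matrix of $K(\eta)$.

Finally, $K(\nu_J)$ annihilates $\prod_{r\in J}[y+\gamma_r]\cdot f_0(y)$ for every even theta function $f_0$ of order $2n-|J|$. These form a space of dimension $n+1-|J|/2$. ∎

### 2.3 Positivity

Consider the circle $\mathcal O=\{\eta=-\frac14+\mathrm i\zeta:\ \zeta\in\mathbb R/T\mathbb Z\}$. Neither factor has a pole on it, since $\mathrm{Re}\,\eta_*=\frac14$.

**Lemma 2.4.** *Let $\eta\in\mathcal O$. Then $\mathcal P$ and $\mathcal Q$ are Hermitian, and their principal blocks with indices $1,\dots,n$ are positive definite. Moreover, $\mathcal P>0$ if $\zeta\notin\mathcal I_1\cup\mathcal I_2$, and $\mathcal Q>0$ if $\zeta\notin\mathcal I_1'\cup\mathcal I_2'$.*

The proof is in Appendix B. By admissibility, one of the two factors is positive definite at each point of $\mathcal O$. Then $L$ is similar to a Hermitian matrix with the inertia of the other factor. This proves the following.

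**Corollary 2.5.** *At every point of $M$ and for every $\eta\in\mathcal O$, all eigenvalues of $L(\eta)$ are real, and at least $n$ of them are positive.*

## 3 The spectral curves

### 3.1 A rational surface containing the curves

Put $\mathbf L=L/(e\tilde e)$, denote its eigenvalue by $k=\kappa/(e\tilde e)$, and set
$$(n_1,\dots,n_9)=(n,\dots,n,\,n-1,\,1).$$
The matrix $\mathbf L$ has the following properties.

1. $\mathbf L(-\eta)$ is similar to $\mathbf L(\eta)^{-1}$, by Lemma 2.3 and (2.2).
2. $\mathbf L(\omega_a)$ is a non-zero scalar $k_a$, independent of $(x,p)$. Indeed, the residues of $\hat P$ and $\hat Q$ at $\omega_a$ are constant multiples of $G^{\epsilon_a}$ and $G^{-\epsilon_a}$. They are non-zero because $\Delta$ and $\tilde\Delta$ have double poles there.
3. The only poles of $\mathbf L$ are at most simple poles at the $c_i$, with residues of rank at most $n_i$.
4. $\operatorname{corank}\mathbf L(-c_i)\ge n_i$.

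Properties 3 and 4 follow from Lemma 2.3 for $i\le8$. For $i=9$, the residue of $\hat P$ has rank one and is annihilated by $\hat P(-\eta_*)$. Since $\det\mathbf L$ has constant multipliers, its divisor has degree zero. It is therefore exactly $\sum n_i((-c_i)-(c_i))$.

The eigenvalue $k$ has a constant multiplier $\lambda$ under $\eta\mapsto\eta+\tau$. Consider the ruled surface of pairs $(\eta,k)\in\mathbb C\times\mathbb P^1$ modulo
$$(\eta,k)\sim(\eta+1,k)\sim(\eta+\tau,\lambda k),$$
with the involution $(\eta,k)\mapsto(-\eta,1/k)$. Away from the half-periods its quotient is a $\mathbb P^1$-bundle over $(\mathbb C/\Lambda)/\pm$. We extend this to a $\mathbb P^1$-bundle $Y$ over the whole projective line by using, near $\eta=\omega_a+\xi$, the invariant coordinates
$$\xi^2,\qquad\ell=\frac{k-k_a}{\xi(k+k_a)}.$$
In these coordinates $d\eta\wedge dk/k=d(\xi^2)\wedge d\ell/(1-\xi^2\ell^2)$. Hence the image $C\cong\mathbb C/\Lambda$ of $\{k=\infty\}$ is a smooth anticanonical curve in $Y$. If $F$ is the class of a fibre, then $C^2=8$ and $C\cdot F=2$.

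By properties 1–4, the equation
$$\prod_i[\eta-c_i]^{n_i}\,\det(k-\mathbf L(\eta))=0$$
defines an invariant curve, which descends to $Y$. Near $\omega_a$ it is given by the characteristic polynomial of the holomorphic matrix
$$\xi^{-1}(\mathbf L-k_a)(\mathbf L+k_a)^{-1}.\tag{3.1}$$
It has degree $2n$ on the fibres and cuts out the divisor $\sum n_i(c_i)$, of degree $8n$, on $C$. Its class is therefore $nC$. It has multiplicity $n_i$ at $c_i\in C$, because the $j\times j$ minors of $\mathbf L$ have poles of order at most $\min(j,n_i)$ there.

Let $X$ be the blow-up of $Y$ at the nine points $c_i$, with exceptional curves $E_i$. We keep the name $C$ for the strict transform, so $K_X=-C$. The strict transform of the spectral curve is disjoint from $C$. Its class $D$ satisfies
$$D\cdot F=2n,\qquad D\cdot E_i=n_i,\qquad D^2=2n-2.$$
Wherever $2\eta\notin\Lambda$ and $\kappa\ne0,\infty$, the pair $(\eta,\kappa)$ is a local coordinate system on $X\setminus C$. For $i\le8$, $\kappa$ is the affine coordinate on $E_i$.

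Let $\mathbb A$ be the set of members of $|D|$ that do not contain $C$; they are disjoint from $C$. Normalizing their equations along $C$ makes $\mathbb A$ an affine space, on which the monic equation $\chi(\eta,\kappa)$ depends affinely.

**Proposition 3.1.** *Every $\Gamma\in\mathbb A$ is reduced and irreducible, of arithmetic genus $n$. The space $\mathbb A$ has dimension $n$, and*
$$v\longmapsto\varpi_v=(\partial_v\log\kappa)\,d\eta=-\frac{\partial_v\chi}{\kappa\,\partial_\kappa\chi}\,d\eta$$
*is an isomorphism from $T_\Gamma\mathbb A$ onto the space of sections of the dualizing sheaf $\omega_\Gamma$. A general member of $\mathbb A$ is smooth and transversal to any prescribed finite set of fibres.*

*Proof.* Let $\Gamma'$ be an irreducible component of $\Gamma$. Every component of a fibre meets $C$, so $d=\Gamma'\cdot F$ is positive. Also $d\le2n$, and $m_i=\Gamma'\cdot E_i$ lies in $[0,d]$.

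The class $2n\Gamma'-dD$ is orthogonal to $F$. It therefore equals $jF-\sum k_iE_i$, with $k_i=2nm_i-dn_i$. Its restriction to $C$ is trivial, so Abel's theorem gives $\sum k_ic_i\in\Lambda$. By genericity all $k_i$ vanish. For $i=9$ this says $d=2nm_9$. Hence $d=2n$ and $\Gamma'=\Gamma$.

Adjunction gives the genus, and also $\mathcal O_\Gamma(D)\cong\omega_\Gamma$ via the Poincaré residue of $d\eta\wedge d\kappa/\kappa$. Since $H^1(X,\mathcal O_X)=0$, the sequence $0\to\mathcal O_X\to\mathcal O_X(D)\to\omega_\Gamma\to0$ is exact on sections. This gives the dimension and the isomorphism.

The dualizing sheaf of an integral Gorenstein curve of positive arithmetic genus is globally generated. So $|D|$ has no base points, and Bertini's theorem gives the last assertion. ∎

Fix $\eta_0\in\mathcal O$. For $j=1,\dots,n$, let $H_j$ be the $j$-th elementary symmetric function of the eigenvalues of $L(\eta_0)$. Write $h=(H_1,\dots,H_n):M\to\mathbb R^n$.

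**Lemma 3.2.** *The Jacobian $\det(\partial h/\partial p)$ is not identically zero. The $H_j$ are affine coordinates on $\mathbb A$, and $H$ is an affine function of $h$.*

*Proof.* By the Cauchy–Binet formula, $H_j$ is a Laurent polynomial in $e^{p_1},\dots,e^{p_n}$. Its lexicographically leading term is
$$W_1\cdots W_j\,\det(\mathcal P_{\alpha\beta})_{\alpha,\beta=1}^{j}\;e^{p_1+\dots+p_j}.$$
The coefficient is positive by Lemma 2.4. The $H_j$ are therefore algebraically independent at fixed $x$. They are affine functions on the $n$-dimensional space $\mathbb A$, so they are coordinates. The last claim follows from (2.4). ∎

We write $\Gamma_h$ for the curve with coordinates $h$. By Corollary 2.5, its equation is real for $\eta\in\mathcal O$ when $h\in h(M)$. This set has interior points, so the same holds for all $h\in\mathbb R^n$. Thus $\Gamma_h$ carries the anti-holomorphic involution
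$$\sigma(\eta,\kappa)=(\tfrac12-\bar\eta,\bar\kappa),\qquad\text{and}\qquad\sigma^*\varpi_v=-\overline{\varpi_v}\quad\text{for }v\in\mathbb R^n.\tag{3.2}$$

### 3.2 Consequences of positivity

**Proposition 3.3.** *For every $m\in M$, each singular point of $\Gamma=\Gamma_{h(m)}$ lies over $\mathcal O$, has $\kappa>0$, and is an ordinary node with two real branches.*

*Proof.* The normalization of $\Gamma$ has genus $n-\delta$, where $\delta$ is the sum of the delta invariants of all singular points. The circle $\mathcal O$ embeds in the base $\mathbb P^1$, and by Corollary 2.5 its whole preimage in the normalization is real. The projection is unramified there, since a real ramification point would produce non-real points over nearby real values. The preimage is thus a $2n$-sheeted covering of $\mathcal O$. Let $N_0$ be its number of components. Harnack's inequality gives
$$N_0\le n-\delta+1.\tag{3.3}$$

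Consider the finitely many points $\mathfrak s=(\eta,\kappa)$ with $\eta\in\mathcal O$ at which $\kappa>0$ is an eigenvalue of multiplicity $m_{\mathfrak s}\ge2$. Through such a point pass $m_{\mathfrak s}$ smooth real branches, so $\delta_{\mathfrak s}\ge\binom{m_{\mathfrak s}}2$.

Cut these branches at $\mathfrak s$ and reconnect them in the order of the size of $\kappa$. This changes the monodromy of the covering by at most $m_{\mathfrak s}-1$ transpositions. It therefore changes the number of components by at most $m_{\mathfrak s}-1$.

The $n$ largest eigenvalues are positive all along $\mathcal O$, and the multiplier $e^{-2\pi \mathrm i\mu}$ in (2.5) is positive. After all the reconnections, these eigenvalues therefore form $n$ separate closed loops. The other sheets form at least one more loop. Hence
$$n+1\le N_0+\sum_{\mathfrak s}(m_{\mathfrak s}-1).$$
Together with (3.3), this gives
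$$\sum_{\mathfrak s}(m_{\mathfrak s}-1)\ \ge\ \delta\ \ge\ \sum_{\mathfrak s}\delta_{\mathfrak s}\ \ge\ \sum_{\mathfrak s}\binom{m_{\mathfrak s}}2\ \ge\ \sum_{\mathfrak s}(m_{\mathfrak s}-1).$$
All the inequalities are equalities. So $m_{\mathfrak s}=2$ and $\delta_{\mathfrak s}=1$ for each $\mathfrak s$, and there are no other singular points. ∎

Equality also holds in (3.3), so the normalization is a maximal real curve.

## 4 Characterization of the real system

### 4.1 Liouville integrability and the period lattices

Call $h\in\mathbb R^n$ *good* if $\Gamma=\Gamma_h$ is smooth and transversal to the fibres over the $\omega_a$ and the $c_i$. Good values form a dense open set. For good $h$, the pull-back $\tilde\Gamma$ of $\Gamma$ to $\mathbb C/\Lambda$ is a smooth connected curve. Let $\Pi$ be the spectral projector of $L$, regarded as a function on $\tilde\Gamma$.

We first check that, locally on $\tilde\Gamma$,
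$$\Pi\,d\eta=\psi\otimes\phi,\tag{4.1}$$
where $\psi$ is a nowhere vanishing holomorphic eigenvector and $\phi$ is a holomorphic covector-valued one-form. Away from $\omega_a$ and $\pm c_i$, this follows from smoothness and the formula $\Pi=\mathrm{adj}(\kappa-L)/\partial_\kappa\chi$. Over the remaining points, transversality shows that $\Pi$ itself is holomorphic:

* At $\omega_a$, the matrix (3.1) has simple spectrum.
* At $-\eta_*$ the matrix $L$, and at $\eta_*$ the matrix $L^{-1}$, is holomorphic with simple spectrum.
* At $\pm c_i$ with $i\le8$, the non-zero eigenvalues of $L$ are simple, and the others vanish to first order with distinct slopes. The rank bounds of Lemma 2.3 make the eigenvalue $0$ semisimple. The corresponding block of $L$ is thus $\eta\mp c_i$ times a matrix with simple spectrum.

The same holds for $\mathcal P\mathcal Q$ and its projector $\Pi'=\mathcal P\Pi\mathcal P^{-1}$.

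The sum of $\Pi_{\alpha\alpha}$ over the sheets is $1$, so no component $\psi_\alpha$ vanishes identically. By (2.5), its zeros form a divisor on $\tilde\Gamma$. Let $\mathcal A(m)\in\mathrm{Pic}(\Gamma)$ be the class of the image of the divisor of $\psi_1$. It depends analytically on $m$ within the level set of $h$.

**Lemma 4.1.** *Along an analytic path in a good level set, $\langle\dot{\mathcal A},\varpi_v\rangle=2\dot x_j$ for $v=\partial h/\partial p_j$.*

*Proof.* Let $\varpi$ be a holomorphic differential on $\tilde\Gamma$. Its trace to $\mathbb C/\Lambda$ is $\mathrm{Tr}(\varpi)\,d\eta$, where $\mathrm{Tr}(\varpi)$ is a constant. Put
$$a_\alpha(\varpi)=\sum\mathrm{Res}\,(\dot\psi_\alpha/\psi_\alpha)\,\varpi .$$
This is minus the derivative of the Abel sum of the divisor of $\psi_\alpha$.

The function $f=\psi_\alpha/\psi_\beta$ has multipliers $1$ and $e^{-2\pi \mathrm i(x_\alpha-x_\beta)}$. Integrating the trace of $(\dot f/f)\varpi$ around a period parallelogram gives
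$$a_\alpha(\varpi)-a_\beta(\varpi)=(\dot x_\alpha-\dot x_\beta)\,\mathrm{Tr}(\varpi).$$
Thus $a(\varpi):=a_\alpha(\varpi)-\dot x_\alpha\mathrm{Tr}(\varpi)$ does not depend on $\alpha$. By (4.1), the differential $\Pi_{\alpha\alpha}d\eta$ vanishes on the divisor of $\psi_\alpha$. Its trace is $d\eta$. Hence
$$a(\Pi_{\alpha\alpha}d\eta)=-\dot x_\alpha.$$

The eigenvector of $\mathcal P\mathcal Q$ yields the same functional $a$. To see this, apply the same argument to $f=(\mathcal P\psi)_\alpha/\psi_\beta$. The extra multiplier $e^{-2\pi \mathrm i\mu}$ is constant. The extra zeros and poles lie over the fixed points $\omega_a,\pm c_i$, and their orders are locally constant on a dense open set of times. So they do not contribute there, and the conclusion extends by continuity. Therefore also $a(\Pi'_{\alpha\alpha}d\eta)=-\dot x_\alpha$.

Let $B_j$ be the diagonal matrix with entries $\pm1$ at the positions $\pm j$ and zeros elsewhere. Since $\partial_{p_j}\mathcal Q=\frac12(B_j\mathcal Q+\mathcal QB_j)$, first-order perturbation theory gives
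$$\varpi_v=\tfrac12\operatorname{tr}\big(B_j(\Pi+\Pi')\big)\,d\eta.$$
Hence $a(\varpi_v)=-2\dot x_j$. As $\mathrm{Tr}(\varpi_v)=0$, the left side equals $-\langle\dot{\mathcal A},\varpi_v\rangle$. ∎

The function $H$ is proper and bounded below. Indeed, the $W_j$ have a positive lower bound, and $\sum W_j\to\infty$ at the boundary of the configuration space. In $U$, the terms $a=2,3$ are bounded. The terms $a=0,1$ are positive, because $u_0$, $u_1$ and $[\mu]^2$ are negative. By Lemma 3.2, $h$ is proper too.

For smooth $\Gamma_h$, define a group of covectors on $\mathbb R^n$ by
$$\mathcal R_h=\Big\{v\mapsto\mathrm{Re}\oint_\beta\varpi_v\ :\ \beta\in H_1(\Gamma_h,\mathbb Z)\Big\}.$$
By (3.2), $2\,\mathrm{Re}\oint_\beta\varpi_v=\oint_{\beta-\sigma\beta}\varpi_v$. The anti-invariant cycles form a group of rank $n$, so $\mathcal R_h$ has rank at most $n$.

**Proposition 4.2.** *The $H_j$ Poisson commute. A dense open subset of $M$ is filled by Liouville tori whose period lattices are commensurable with $\mathcal R_h$.*

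*Proof.* Near a point where $h$ is good and $\partial h/\partial p$ is invertible, write $p=p(x,h)$. By linearity, Lemma 4.1 gives, on the level sets,
$$\langle d\mathcal A,\varpi_v\rangle=2\sum_j(\partial_vp_j)\,dx_j\qquad(v\in\mathbb R^n).\tag{4.2}$$
The left side is closed. Hence the coefficients $\partial p_j/\partial x_k-\partial p_k/\partial x_j$ do not depend on $h$.

As functions of $(x,p)$, these coefficients are rational in the $e^{p_j}$, so they do not depend on $p$. They are also odd in $p$, because $h$ is even. They therefore vanish. The level sets are thus Lagrangian on a dense open set, and the $H_j$ commute.

Now let $\mathcal T$ be a component of a good regular level set that contains such a point. It is a Liouville torus, and these tori fill a dense open set. The period lattice of $\mathcal T$ consists of the differentials of the actions $\oint_\gamma\sum p_jdx_j$, for $\gamma\in H_1(\mathcal T,\mathbb Z)$.

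The right side of (4.2) is twice the restriction to $\mathcal T$ of the contraction of $\Omega$ with a lift of $v$. In this form (4.2) holds on all of $\mathcal T$, by analyticity. Consequently
$$\partial_v\oint_\gamma\sum p_jdx_j=\frac12\oint_{\mathcal A_*\gamma}\varpi_v,\qquad\mathcal A_*\gamma\in H_1(\Gamma_h,\mathbb Z).$$
The left side is real. So the period lattice, which has rank $n$, lies in $\frac12\mathcal R_h$, necessarily with finite index. ∎

### 4.2 Torus actions near arbitrary points

**Proposition 4.3.** *The space $M$ carries an effective real-analytic Hamiltonian action of $\mathbb T^n$. Near each point of $M$, its momentum map has the form $I=\varphi\circ h$, where $\varphi$ is an analytic local diffeomorphism of $\mathbb R^n$.*

*Proof.* Fix $m_0\in M$ and put $h_0=h(m_0)$. A cycle $\beta$ in the smooth locus of $\Gamma_{h_0}$ can be transported to the nearby curves. The covectors $v\mapsto\mathrm{Re}\oint_\beta\varpi_v$ then define an analytic one-form near $h_0$. It is closed, being the differential of the real part of the integral of $d\kappa\wedge d\eta/\kappa$ over the tube swept out by $\beta$.

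These one-forms span the cotangent space at $h_0$. Suppose that they all vanish on a real vector $v$. By Proposition 3.3, the only possible poles of $\varpi_v$ on the normalization are simple poles at real points. By (3.2), the periods around those poles are real, so they vanish. Thus $\varpi_v$ is holomorphic on the normalization and has purely imaginary periods. It follows that $\varpi_v=0$ and $v=0$.

Choose $n$ of these forms whose primitives $\varphi_1,\dots,\varphi_n$ are coordinates on a ball around $h_0$. Let $V$ be the component through $m_0$ of the preimage of this ball. Since $h$ is proper, the functions $\varphi_j\circ h$ generate complete commuting analytic flows on $V$.

Take a torus in $V$ as in Proposition 4.2. On it and on the neighbouring tori, the periods have rational coordinates in the basis $d\varphi_j$. These coordinates vary continuously, so they are constant. Hence, for some positive integer $N$, the time-$N$ flow of each $\varphi_j\circ h$ is the identity on an open set. By analyticity it is the identity on $V$. Dividing by the kernel, we obtain an effective torus action on $V$.

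On an overlap of two such neighbourhoods, the differentials of both momentum maps, multiplied by $2\pi$, are bases of the period lattices of the generic tori. They therefore differ by a locally constant matrix in $GL_n(\mathbb Z)$. Since $M$ is simply connected, the local actions glue. ∎

### 4.3 The global structure of the phase space

**Theorem 4.4.** *Let $n\ge1$, and let the couplings be generic and admissible. There is a real-analytic symplectomorphism*
$$\Psi:(M,\Omega)\longrightarrow\Big(\mathbb C^n,\ \frac{\mathrm i}2\sum_jdz_j\wedge d\bar z_j\Big)$$
*with the following properties.*

1. *The Hamiltonian (1.1) and the integrals $H_1,\dots,H_n$ become real-analytic functions of the actions $I_j=|z_j|^2/2$, which range over the whole orthant $[0,\infty)^n$.*
2. *The matrix $\partial h/\partial I$ is invertible everywhere, including the boundary of the orthant. In particular, all singularities of the integrable system are non-degenerate and elliptic.*
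3. *Time reversal $p\mapsto-p$ becomes complex conjugation, and $\Psi^{-1}(0)$ is the only equilibrium of $H$.*

*Proof.* Let $X_1,\dots,X_n$ generate the action of Proposition 4.3, and let $\vartheta$ be the average of $\sum p_jdx_j$ over the torus. Then $d\vartheta=\Omega$, and we may normalize the momentum map by $I_j=\vartheta(X_j)$.

Define an invariant vector field $Z$ by $\iota_Z\Omega=\vartheta$. For any function $f$ we have $Zf=\vartheta(X_f)$, where $X_f$ is its Hamiltonian vector field. Hence
$$ZI_j=I_j,\qquad ZH=\Big\langle\sum_j2W_jp_j\sinh p_j\Big\rangle,\tag{4.3}$$
where the brackets denote the average over the torus orbit.

*Step 1: $Z$ is complete.* Put $\tilde H=H-\inf U$. This is a proper function with a positive lower bound. From $W_je^{|p_j|}\le\tilde H$ we get $|p_j|\le\log\tilde H+C_0$ for a constant $C_0$. Then (4.3) gives
$$0\le Z\tilde H\le\tilde H(\log\tilde H+C_0).$$
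So $\tilde H$ stays bounded on finite time intervals, and the flow $\phi_t$ of $Z$ is complete. Each backward trajectory remains in a compact set.

*Step 2: the backward flow contracts $M$ to a point.* Along a backward trajectory $I\to0$, so the trajectory approaches $I^{-1}(0)$. By the local normal form of a Hamiltonian torus action [8], every orbit has a neighbourhood modelled on an open set in $T^*\mathbb T^k\times\mathbb C^{n-k}$, in which $I$ separates orbits.

An orbit in $I^{-1}(0)$ therefore has a basis of neighbourhoods that are components of sets $\{|I|<\varepsilon\}$. These neighbourhoods retract to the orbit and are preserved by the backward flow. The basins of attraction of the orbits in $I^{-1}(0)$ are thus open and disjoint, and they cover $M$. Since $M$ is connected, there is only one such orbit.

A loop in this orbit bounds a disc in $M$. The backward flow pushes the disc into one of the retracting neighbourhoods. So the orbit is simply connected, and being a torus it is a single point $m_0$.

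*Step 3: a chart at $m_0$.* Let $R(x,p)=(x,-p)$. Near a point with $p=0$ we have $I\circ R=I$, because $h$ is even. By analyticity this holds everywhere. Hence $R$ fixes $m_0$, inverts the torus action, and satisfies $R^*\vartheta=-\vartheta$.

Apply the analytic equivariant Darboux theorem to the compact group generated by $\mathbb T^n$ and $R$. After an automorphism of the torus, we obtain a chart $\psi_0$ at $m_0$ in which $I_j=|z_j|^2/2$ and $R$ is complex conjugation.

Let $\vartheta_0=\sum I_j\,d\arg z_j$. Locally $\vartheta-\vartheta_0=df$, with $f(m_0)=0$. The function $f$ is torus invariant, so it is invariant under conjugation. But $R^*df=-df$, so $f=0$. Thus $\psi_0$ carries $\phi_t$ to the scaling $z\mapsto e^{t/2}z$.

*Step 4: extension of the chart.* Define
$$\Psi(m)=e^{t/2}\,\psi_0(\phi_{-t}(m))\qquad\text{for large }t.$$
This is independent of $t$, analytic, symplectic and equivariant. It is bijective, because both flows are complete and contract everything to the centre in backward time.

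Statements 1 and 2 now follow from Proposition 4.3. For statement 3, (4.3) shows that $ZH$ vanishes only on orbits contained in $\{p=0\}$. Such an orbit is fixed pointwise by conjugation, so it is the origin. The origin is an isolated fixed point of a torus action preserving $H$, so it is an equilibrium. ∎

## 5 Discussion and outlook on open problems

Theorem 4.4 shows that the picture found in [7] for a three-coupling limit also holds for the elliptic system with nine independent couplings. The Lax matrix now enters through its real spectral curves, and the actions are periods of $\log\kappa\,d\eta$.

A restriction on the couplings cannot be avoided. Take $n=1$, $\mu_a=\mu_a'=\mathrm i\beta G_a/2$ and $p=\beta P$, with $\beta$ small. Then
$$H=\mathrm{const}+\beta^2\Big(P^2+\sum_aG_a^2\,\wp(x+\omega_a)\Big)+O(\beta^4).$$
If $G_0=G_1$ and $G_2=G_3$ is large enough, the potential has a non-degenerate local maximum at $x=\frac14$. So $H$ has a saddle point for an open set of couplings, and the conclusion of the theorem fails there. We do not claim that admissibility describes the largest region where it holds.

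The theorem does not cover non-generic admissible couplings. Genericity keeps the nine points apart and makes the spectral curves irreducible. We expect that it can be removed, but have not proved this.

Finally, the commuting functions $\sum_j\wp(x_j)^k$, transported by $\Psi$, form a globally defined action-angle dual of the van Diejen system on $\mathbb C^n$. Finding explicit formulas for this dual is an open problem.

## A Link to van Diejen's Hamiltonian

We prove (2.4). All entries of the residue of $\mathcal P$ at $\eta_*$ equal $[\mu]$. Therefore
$$[\mu]^{-1}\mathrm{Res}_{\eta_*}\operatorname{tr}L=\sum_j2W_j\cosh p_j-\sum_\alpha\tilde b(x_\alpha,-\eta_*)\,r_\alpha .$$
Since $\eta_*=\nu^\circ+(n-1)\mu$, the function
$$\mathcal F(y)=\tilde b(y,-\eta_*)\,A^\circ(y)\,\frac{[2y]}{[2y+\mu]}\prod_\beta\frac{[y-x_\beta+\mu]}{[y-x_\beta]}$$
is elliptic. Its residue at $x_\alpha$ is $[\mu]\,\tilde b(x_\alpha,-\eta_*)r_\alpha$. Its residues at $\omega_a-\mu/2$ do not depend on $x$, as one sees by pairing $\beta$ with $-\beta$. By (2.1), its residue at $\omega_a$ is
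$$\frac2{[\mu]}\;e^{2\pi \mathrm i\epsilon_a(\nu^\circ+\tilde\nu)}\lim_{y\to\omega_a}(y-\omega_a)^2w(y)\;\prod_j\frac{\theta_a(x_j+\mu)\theta_a(x_j-\mu)}{\theta_a(x_j)^2}.$$
We have $2(\nu^\circ+\tilde\nu)=\sum_s(\mu_s+\mu_s')$ and
$$\theta_s(\omega_a+z)/\theta_s(\omega_a)=e^{-\pi \mathrm i\epsilon_az}\theta_{a\oplus s}(z),$$
where the denominator is replaced by $\theta_a'(\omega_a)$ if $s=a$. So the exponential times the limit equals $u_a$. The residues of $\mathcal F$ sum to zero, which gives
$$-\sum_\alpha\tilde b(x_\alpha,-\eta_*)r_\alpha=U+\mathrm{const}.$$

## B Proof of the positivity lemma

We prove Lemma 2.4.

*Hermiticity.* Take any of the three functions $b,b^\circ,\tilde b$. The function $\overline{b(-\bar y,\frac12-\bar\eta)}$ has the same multipliers in $y$ as $b$, and its residues depend on $\eta$ through the same factors $e^{-2\pi \mathrm i\epsilon_a\eta}$.

Our reality assumptions give $\frac12-\bar\nu\equiv\nu_J \bmod 1$ and $\overline{A(-\bar y)}=A_J(y)$. Here $J=\{3,4\}$ in the case of $\tilde b$ with $s_3$ real, and $J=\emptyset$ otherwise. So the two functions agree at $\eta=\nu_J$, and hence everywhere. In particular
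$$\overline{b(y,\eta)}=b(-\bar y,\eta)\qquad(\eta\in\mathcal O).\tag{B.1}$$
Together with $\bar r_\alpha=r_{-\alpha}$ and $-\bar y_\alpha=y_{-\alpha}$, this shows that $\mathcal Q$ and the second term of $\mathcal P$ are Hermitian.

For the first term of $\mathcal P$, use the Fourier expansion
$$\Phi(u,z)=-2\pi \mathrm i\sum_{l\in\mathbb Z}\frac{e^{2\pi \mathrm ilu}}{1-e^{2\pi \mathrm i(z+l\tau)}}\qquad(0<\mathrm{Im}\,u<T).$$
On $\mathcal O$ we have $e^{2\pi \mathrm i(\eta-\eta_*)}<0$, and $[\mu]\in \mathrm i\mathbb R_{>0}$. The first term is therefore $\sum_la_le^{2\pi \mathrm il(x_\alpha-x_\beta)}$ with all $a_l>0$. This matrix is positive definite, which proves the claim about the principal block of $\mathcal P$. The principal block of $\mathcal Q$ is diagonal and positive.

*The signs of $\Delta^\circ$ and $\tilde\Delta$.* Both functions are real on $\mathcal O$, by (B.1). By (2.2), the zeros of $\tilde\Delta$ on $\mathcal O$ are the endpoints of $\mathcal I_1'$ and $\mathcal I_2'$. The zeros of $\Delta^\circ$ on $\mathcal O$ are the endpoints of $\mathcal I_1$ and $\mathcal I_2$ taken with $g=0$. We claim that each function is positive outside its own arcs.

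Scale $(s_a,d_a)$ to zero. Before the limit is reached, no zero appears outside the arcs. In the limit all zeros have even order, so the function has a single sign on $\mathcal O$. This sign does not change when the two remaining couplings are also sent to zero.

At that point $A^\circ=\theta_2/\theta_3$ and $\tilde A=\theta_3/\theta_2$. Each has a single pole $\omega\in\{\omega_2,\omega_3\}$. For real $y$, (2.1) and (B.1) then give
$$|b(y,\eta)|^2=C_1\big(\wp(2\eta)-\wp(y+\omega)\big),\qquad\Delta(\eta)=C_1\big(\wp(\tfrac12)-\wp(2\eta)\big),$$
with a constant $C_1\neq0$. On $\mathcal O$ we have $\wp(y+\omega)\le\wp(\omega_2)\le\wp(2\eta)\le\wp(\frac12)$. Hence $C_1>0$ and $\Delta\ge0$. This proves the claim.

*Definiteness.* The $2\times2$ blocks of $\mathcal Q$ have positive diagonal entries and determinant $|r_j|^2\tilde\Delta$. So $\mathcal Q>0$ outside $\mathcal I_1'\cup\mathcal I_2'$.

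Now let $\zeta\notin\mathcal I_1\cup\mathcal I_2$, and replace $\mu$ by $t\mu$ with $0<t\le1$. The point $-\eta_*$ and the zeros of $\Delta$ on $\mathcal O$ remain in $\mathcal I_1\cup\mathcal I_2$. The identity $\hat P(\eta)\hat P(-\eta)=\Delta(\eta)$ does not require genericity, so the Hermitian matrix $\mathcal P(\eta)$ remains invertible.

As $t\to0$, it tends to a sum of $2\times2$ blocks with diagonal entries $1$ and determinants $\Delta^\circ(\eta)/|A^\circ(x_j)|^2>0$. Hence $\mathcal P(\eta)>0$. ∎
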